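\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}

\title[Detaching embedded points from space curves]
{Detaching embedded points from space curves: the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

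\begin{document}

\begin{abstract}
Let $C\subset\PP^3$ be a local complete intersection curve. We prove that a
scheme obtained from $C$ by adding embedded points of multiplicity at most 15
is a flat limit of $C$ union isolated points, and that this fails for
multiplicity 16. The previous bound, due to Chen and Nollet, was 3. We deduce
the optimal bound for local complete intersections of positive dimension and
codimension at least two in every projective space. The results hold in all
characteristics. As applications, we describe the components of some Hilbert
schemes of space curves in the sixteen highest genera.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme of curves in $\PP^3$ is complete because it admits curves
with embedded and isolated points. Isolated reduced points are easy to account
for. Embedded points are not: even when all the locally Cohen-Macaulay curves of
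a given degree are known, one cannot list the components of the Hilbert scheme
without deciding whether embedded points contribute components of their own.

Let $X\subset Y\subset\PP^N$ be closed subschemes such that $\I_X/\I_Y$ has
finite length. We call the length of its stalk at $p$ the {\it multiplicity}
of the point added at $p$. The added points can be {\it detached} if $Y$ is a
flat limit of unions of $X$ with isolated reduced points. Chen and Nollet
\cite{CN} proved that if $X$ is a local complete intersection, then points of
multiplicity one can be detached. Their main theorem says that in codimension
two the same is true up to multiplicity three. They gave counterexamples of
multiplicity four for $N\geq 6$. This leaves the following question open, in
particular for space curves, which are the subject of their applications.

\begin{ques}\label{question}
Fix $N$ and $c$. What is the largest $n=n(N,c)$ such that embedded points of
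multiplicity $\leq n$ can be detached from every local complete intersection
of codimension $c$ in $\PP^N$?
\end{ques}

Our main result is the answer for space curves.

\begin{thm}\label{main}
Let $C\subset\PP^3$ be a local complete intersection curve. If $Y$ is obtained
from $C$ by adding points of multiplicity $\leq 15$, then $Y$ is a flat limit
of $C$ union isolated reduced points.
\end{thm}

The curve need not be reduced, and there is no limit on the number of points
added. The bound cannot be improved.

\begin{ex}
If $\I_C\subset\m_p^4$, then $C$ carries a 48-dimensional family of embedded
points of multiplicity 16 at $p$, whose general member cannot be detached.
Such a curve can be integral. See Example \ref{sixteen}.
\end{ex}

For hypersurfaces, Question \ref{question} is the smoothability problem for
finite schemes \cite{CN}. In the other codimensions we can now give a complete
answer.

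\begin{thm}\label{table}
For $2\leq c<N$ we have
\[
n(N,c)=\begin{cases}
15 & \text{if } c=2 \text{ and } N=3,\\
3 & \text{if } c=2 \text{ and } N\geq 4,\\
1 & \text{if } c\geq 3.
\end{cases}
\]
\end{thm}

The lower bounds in the last two lines are those of \cite{CN}, and the upper
bounds are small extensions of examples given there (Examples \ref{four} and
\ref{two}).

Chen and Nollet classify the modules $\I_X/\I_Y$ and deform each in turn. No
such classification is available in length 15. We deduce Theorem \ref{main}
from the following statement, in which no curve appears.

\begin{thm}\label{quot}
Let $\Q_m$ be the Quot scheme of length $m$ quotients of
$\OO_{\mathbb A^3}^{2}$, where $1\leq m\leq 15$.
\begin{enumerate}
\item[(a)] The quotients supported at the origin form a set of dimension $3m-2$.
\item[(b)] $\Q_m$ is irreducible of dimension $4m$.
\end{enumerate}
\end{thm}

In characteristic zero, part (b) was known for $m\leq 10$ from \v{S}ivic's work
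on commuting triples of matrices \cite{S} (see also \cite{JS}), and Jelisiejew
and Keneshlou \cite{JK} proved the rank one analogue of (a) for $m\leq 11$.
Part (a) is false for $m=16$ by Example \ref{sixteen}.

\begin{rmk}
(a) Most of the work goes into Theorem \ref{quot}(a). The idea is to cut a
family of modules down to a surface with a rational double point, where
dimensions are controlled by the quadratic form of an extended Dynkin diagram.
The finite schemes lying on no such surface have length at least 10, so few of
them concern us.

(b) Several ingredients are borrowed. Proposition \ref{lusztig} is the
dimension estimate for the Lagrangian quiver varieties of Lusztig and Nakajima
\cite{Lu,Na}, which we reprove in a form valid in every characteristic. Lifting
ideals on a rational double point to quiver representations is the method of
Craw, Gammelgaard, Gyenge and Szendr\H{o}i \cite{CGGS}. Induction by removing
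socle elements comes from Ellingsrud and Lehn \cite{EL}. Describing the Quot
scheme of a sheaf of homological dimension one as a zero locus is a known
device, used for instance in \cite{ABJR}. Example \ref{sixteen} is a count in
the style of Iarrobino \cite{I}, applied to a rank two version of the 2-step
ideals of \cite{GGGL}.
\end{rmk}

For plane curves Theorem \ref{main} gives the following, which was proved in
\cite{CN} for $d\geq6$ and the four highest genera.

\begin{cor}\label{introcor}
For $d\geq 18$ and $\binom{d-1}{2}-15\leq g\leq\binom{d-1}{2}$, the Hilbert
scheme $\Hilb^{dz+1-g}(\PP^3)$ is irreducible.
\end{cor}

Section 2 treats finite schemes on a rational double point, and Section 3
treats those that lie on none. In Section 4 we prove Theorems \ref{main},
\ref{table} and \ref{quot}. Section 5 contains the applications.

\smallskip

{\bf Conventions.} The field $k$ is algebraically closed of any characteristic.
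We put $S=k[[x,y,z]]$, with maximal ideal $\m$, and write $f_i$ for the degree
$i$ part of $f\in S$. For a quotient ring $A$ of $S$ we put $\m_A=\m A$, and
call the Hilbert function of $A$ its {\it type}. We write $|M|=\dim_kM$ and
$\hom(M,M')=|\Hom(M,M')|$. The minimal number of generators of a module $G$ is
$\mu(G)$, and $Q_n(G)$ is the projective variety of its submodules of colength
$n$, which we identify with their quotients. Varieties may be reducible. Zero
counts as both a square and a cube.

\section{Finite schemes on a rational double point}

Call $f\in\m^2$ a {\it Du Val equation} if $S/(f)$ is a rational double point.
This property is preserved by small deformations in $\m^2$ and by adding terms
of sufficiently high order \cite{GK}. By \cite[\S24]{Li}, an isolated
singularity $f\in\m^2$ is Du Val in each of the following cases:
\begin{enumerate}
\item[(A)] $f_2$ is not a square;
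\item[(D)] $f_2=x^2$ and $f_3(0,y,z)$ is not a cube;
\item[(E)] $f_2=x^2$, $f_3(0,y,z)=y^3$, and the terms
$x^2+\alpha xz^2+\beta z^4$ of $f$ do not form a square.
\end{enumerate}
An ideal of finite colength with an element satisfying one of these conditions
therefore contains a Du Val equation, since adding general terms of high order
makes the singularity isolated.

In this section we fix a Du Val equation $f$ and put $O=S/(f)$. We set $\eps=0$
if the conic $f_2=0$ is smooth, that is, if $O$ is an $A_1$ singularity, and
$\eps=1$ otherwise.

We use the following results of Artin, Verdier, Auslander and Reiten
\cite{AV,A,AR}, which hold in all characteristics. The ring $O$ has finitely
many indecomposable reflexive modules $E_0=O,E_1,\dots,E_l$. For each $i$ there
is an exact sequence
\begin{equation}\label{ar}
0\to E_i\to\bigoplus_jE_j^{n_{ij}}\to E_i,
\end{equation}
whose last map has cokernel $k$ if $i=0$ and is onto otherwise. A map
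$E_i\to E_j$ factors through the first map if and only if it is not an
isomorphism, and likewise for maps $E_j\to E_i$ and the second map. Finally
$(n_{ij})$ is the adjacency matrix of an extended Dynkin diagram. In particular
$n_{ii}=0$, and the integral quadratic form
\[
q(d)=\sum_id_i^2-\tfrac12\sum_{i,j}n_{ij}d_id_j
\]
is positive semidefinite.

Put $E=\bigoplus E_i$ and $\Lambda=\End_O(E)$. A left $\Lambda$-module, such as
$E$, has a decomposition $L=\bigoplus L_i$. If it has finite length, its
dimension vector is $d=(|L_i|)_i$, and we write $q(L)=q(d)$. In the $A_1$ case
$O$ is the even part of $E=k[[u,v]]$, a $\Lambda$-module is a
$\mathbb Z/2$-graded $k[[u,v]]$-module, and $q(d)=(d_0-d_1)^2$.

\begin{prop}\label{lusztig}
The $\Lambda$-module quotients of $E^r$ with dimension vector $d$ form a
variety of dimension $\leq rd_0-q(d)$. In particular, $q(d)\leq rd_0$ if there
is such a quotient.
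\end{prop}

\begin{proof}
For each $\Lambda$-module $L$, sequence (\ref{ar}) gives a complex
\[
C_i(L):\quad L_i\to\bigoplus_jL_j^{n_{ij}}\to L_i
\]
in degrees $2,1,0$. It is an exact functor of $L$, and the factorization
properties say that $H_2=(\soc L)_i$ and $H_0=(L/\rad L)_i$. The complex
$C_i(E^r)$ has homology only in degree $0$, of dimension $r\delta_{i0}$.

Given $L=E^r/K\neq0$, choose $i$ with $c=|(\soc L)_i|>0$. Let $L'=E^r/K'$ be
the quotient of $L$ by $(\soc L)_i$, with dimension vector $d'$. Since
$n_{ii}=0$, a module concentrated at $i$ is semisimple, so $(\soc L')_i=0$. The
long exact homology sequence now gives
\[
|(K'/\rad K')_i|=r\delta_{i0}-\chi,\qquad\text{where }
\chi=2d_i'-\sum_jn_{ij}d_j'.
\]
For fixed $K'$, the submodule $K$ therefore varies in a Grassmannian of
dimension
\[
c(r\delta_{i0}-\chi-c)=r(d_0-d_0')-q(d)+q(d').
\]
We conclude by induction on the length.
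\end{proof}

A {\it lift} of a finite length quotient $O^r/K$ is a $\Lambda$-module
$E^r/\widetilde K$ with $\widetilde K_0=K$. The largest lift is
$E^r/\Lambda K$, which has finite length. There is also a smallest lift, and it
has no nonzero submodule $L'$ with $L_0'=0$. For $A\in Q_a(O)$, let $q(A)$ be
the maximum of $q$ over the lifts of $A$. Proposition \ref{lusztig} shows that
$q(A)\leq a$ and
\begin{equation}\label{surfdim}
\dim Q_m(O^2)\leq 2m,\qquad \dim\{A\in Q_a(O):q(A)\geq c\}\leq a-c .
\end{equation}
The next result says that a large socle, or a large number of equations, forces
$q(A)$ to be large.

\begin{prop}\label{numerics}
Let $A=O/I$ have length $1\leq a\leq 15$, and put $q=q(A)$ and $\nu=\mu(I)$.
\begin{enumerate}
\item[(a)] $|\soc A|\leq 3+q$ and $|(0:_A\m^2)|\leq 8+q$.
\item[(b)] The set $\{g\in A:|Ag|=2\}$ has dimension $\leq 6+q+\eps$.
\item[(c)] If $a\leq 13$, then $\nu\leq 6+q$. If $a\leq 12$, then
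$3\nu\leq 14+q$ and $2\nu\leq 9+q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be the smallest lift of $A$ and put $s=|\soc A|$. For $w\in\soc A$, the
submodule $(\rad\Lambda)w$ has $0$-component $\m w=0$, so it vanishes. Hence
$\soc A$ is a submodule of $L$, and the quotient is a lift of $A/\soc A$.
Similarly $\Lambda I/(\rad\Lambda)I=I/\m I$ is concentrated at $0$, and
$E/(\rad\Lambda)I$ is a lift of $O/\m I$. The triangle inequality for the
seminorm $\sqrt{q(\cdot)}$ and Proposition \ref{lusztig} give
\begin{equation}\label{triangle}
s\leq\sqrt q+\sqrt{a-s},\qquad \nu\leq\sqrt q+\sqrt{a+\nu}.
\end{equation}

Since $q$ is an integer, the first inequality gives $q\geq1$ if $s=4$, and
$q\geq s-1$ if $s\geq5$. Applied to $A/\soc A$, whose socle has dimension $s'$
say, it gives $s'\leq\sqrt{15-s}+\sqrt{15-s-s'}$. Thus $s'\leq6$, and
$s'\leq5$ if $s\geq3$. This proves (a), because $|(0:\m^2)|=s+s'$.

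For $a\leq12$, the second inequality gives $q\geq1,4,7$ when $\nu=5,6,7$, and
$q\geq(\nu-\sqrt{12+\nu})^2\geq3\nu-14$ when $\nu\geq8$. So $3\nu\leq14+q$,
which implies $2\nu\leq9+q$. For $a\leq13$ and $\nu\geq7$ we get
$q\geq(\nu-\sqrt{13+\nu})^2\geq\nu-6$. This proves (c).

The set in (b), if nonempty, has dimension $s+\kappa$, where $\kappa$ is the
dimension of the cone of rank one maps in the $s'$-dimensional subspace
\[
(0:\m^2)/\soc A\ \subset\ \Hom_k(\m/\m^2,\soc A).
\]
We have $\kappa\leq\min(s+2,s')$. The bounds above give $s+\kappa\leq6+q$
unless $s\in\{3,4\}$ and $\kappa\geq4$. In that case the projectivized cone has
a component $\Gamma$ which is $\PP^4$ or a hypersurface in $\PP^4$, and which
lies in the Segre variety $\PP^2\times\PP^{s-1}$. The Picard group of $\Gamma$
is generated by $\OO(1)$ \cite[XII, Cor.~3.7]{SGA}, so one of the two
projections is constant on $\Gamma$. Hence $s=\kappa=4$ and
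$\Gamma=\{\lambda\}\times\PP^3$ for a linear form $\lambda$ on $\m/\m^2$. As
$q\geq1$, it remains to exclude the case $q=1$, $\eps=0$.

Suppose we are in that case. Then $|L_0|-|L_1|=1$, because $q(L)\leq1$ and
$q(L/\soc A)\leq11$. Choose a basis $w_1,\dots,w_4$ of $\soc A$ and elements
$g_i\in A$ with $hg_i=\lambda(h)w_i$ for all $h\in\m$. Let
$U=\langle u,v\rangle$ and $V=\sum Ug_i\subset L_1$. As $L$ is the smallest
lift, an element of $L_1$ is zero if and only if $U$ kills it. Thus
$|V|=4\rho$, where $\rho\in\{1,2\}$ is the rank of $\lambda$ as a symmetric
bilinear form on $U$. If $\rho=2$, then $L/(\soc A+V)$ has $d_0-d_1=5$ and
$d_0\leq11$. If $\rho=1$, then the quotient of $L$ by the submodule generated
by the $g_i$ has $d_0-d_1=-3$ and $d_0\leq7$. Both contradict Proposition
\ref{lusztig}.
\end{proof}

\begin{rmk}\label{trick}
Let $R$ be $O$ or $S$. By a {\it family of pairs} in $R$ we mean an irreducible
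locally closed set $\F\subset Q_a(R)\times Q_b(R)$ of pairs of ideals
$I\subset J$, on which the types of $A=R/I$ and $B=R/J$ and the number
$\hom_R(I,B)$ are constant. We will need to bound $\dim\F+\hom_R(I,B)$.

(a) A surjection $\varphi:I\to B$ gives an algebra $A'=R/\ker\varphi$ of length
$a+b$ and an element $g=\varphi^{-1}(1)\in A'$. The pair $(A',g)$ determines
$(I,J,\varphi)$, since $A=A'/(g)$ and $J=\Ann g$. So if some member of $\F$
admits a surjection, then $\dim\F+\hom_R(I,B)$ is the dimension of the
resulting set of pairs $(A',g)$. If none does, then
$\Hom_R(I,B)=\Hom_R(I,\m_B)$.

(b) If $R=S$ and $B$ is curvilinear, there is always a surjection. Indeed, in
suitable coordinates $B$ is a quotient of $S/(x,y)=k[[z]]$, and the image of
$I$ in $k[[z]]$ is free of rank one.
\end{rmk}

\begin{prop}\label{onsurface}
Let $\F$ be a family of pairs in $O$ with $b\geq1$ and $a+b\leq15$. Suppose
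that either
\begin{enumerate}
\item[(i)] $\m_B^2=0$, or
\item[(ii)] $\eps=0$, $a=11$, $B$ has type $(1,2,1)$, and $I$ is contained in
$\m_O^2$ but not in $\m_O^3$.
\end{enumerate}
Then $\dim\F+\hom_O(I,B)\leq a+3b+2+\eps$.
\end{prop}

\begin{proof}
First suppose that there is a surjection $I\to B$. By Remark \ref{trick} and
(\ref{surfdim}), it suffices to show that for fixed $A'$ the element $g$ varies
in dimension $\leq2b+2+q(A')+\eps$. In case (i) this follows from Proposition
\ref{numerics}(a) if $b\neq2$, and from Proposition \ref{numerics}(b) if $b=2$.

In case (ii), $g$ lies in the 11-dimensional space $\m_{A'}^2$, and we must
show that it cannot be a general element. Suppose that it can. Then
$\m_{A'}^5=0$, since $\m^3g=0$. Also $g$ is killed by an element of
$\m_O\setminus\m_O^2$. Identify $\m_O^i/\m_O^{i+1}$ with the binary forms of
degree $2i$. Then a general quartic divides a nonzero sextic in the initial
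ideal of $A'$. A sextic has finitely many quartic factors up to scalar, so this
initial ideal contains at least five independent sextics. Thus the Hilbert
function of $A'$ is at most $2$ in degree $3$, hence also in degree $4$ by
Macaulay's bound. This gives $15=|A'|\leq1+3+5+2+2$, which is false.

Now suppose that there is no surjection. Let $q$ and $\nu$ be the general
values of $q(A)$ and $\mu(I)$. Then $\hom_O(I,B)\leq(b-1)\nu$, and $A$ varies
in dimension $\leq a-q$. If $B$ varies in dimension $\leq e$ for fixed $A$, it
is enough to prove
\[
e+(b-1)\nu\leq3b+2+q .
\]
In case (i) we have $(b,e)=(2,2)$, $(3,2)$ or $(4,0)$, and this is Proposition
\ref{numerics}(c).

In case (ii), the ideal $J$ is given by a binary quadric $l$ up to scalar, a
hyperplane $H$ of quartics containing the multiples of $l$, and the quartic
term modulo $H$ of an element of $J$ with initial form $l$. These data form an
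irreducible variety of dimension $2+1+1$. The initial ideal of $I$ contains a
nonzero quartic, which does not lie in every $H$, so we may take $e=3$. The
ideal $(u,v)I\subset k[[u,v]]$ has order five. Its quotient thus has Hilbert
function $(1,2,3,4,5,h_5,h_6,\dots)$ with $h_5\geq h_6\geq\cdots$, so it has
$d_0-d_1\leq3$. The largest lift of $A$ therefore has $d_0-d_1\leq3-\nu$. For
$\nu\geq4$ we get $q\geq(\nu-3)^2\geq3\nu-11$ as required, and for $\nu\leq3$
there is nothing to prove.
\end{proof}

We also need one estimate on a smooth surface.

\begin{prop}\label{plane}
Let $R=k[[y,z]]$. The submodules $K\in Q_m(R^2)$ contained in $(y,z)^2R^2$ form
a variety of dimension $\leq2m-6$.
\end{prop}

\begin{proof}
A submodule $K'\subset R^r$ of finite colength has $r+|\soc(R^r/K')|$ minimal
generators, as one sees from its minimal resolution. Hence the length $m$
quotients of $R^r$ whose successive socles have dimensions $s_1,s_2,\dots$ vary
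in dimension at most
\[
\sum_{i\geq1}s_i(r+s_{i+1}-s_i)=rm-\tfrac12\sum_{i\geq0}(s_{i+1}-s_i)^2,
\qquad s_0=0 .
\]
Let $M=R^2/K$ with $K$ as in the statement. Its $k$-dual $M^\vee$ has $s_1=2$
and $s_2=4$, so the sum of squares is at least $12$. The pairs consisting of
$K$ and a surjection $R^m\to M^\vee$ therefore vary in dimension at most
$(m^2-6)+2m$, where $2m$ accounts for the two generators of $M$. For fixed $K$
the surjections vary in dimension $m^2$.
\end{proof}

\section{Finite schemes on no rational double point}

In this section we bound the families of pairs in $S$ that the previous section
cannot reach. We first locate them.

\begin{prop}\label{classify}
Let $I\subset\m^2$ be an ideal of finite colength containing no Du Val
equation. Then either $I\subset\m^3$, or in suitable linear coordinates
\[
I\subset P=(x^2,y^3)+x\m^2+\m^4 .
\]
\end{prop}

\begin{proof}
By (A), the quadratic parts of elements of $I$ are squares. Suppose $f\in I$
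has $f_2=x^2$. If some $h\in I$ had $h_2=y^2$, with $y$ independent of $x$,
then $f+czh$ would satisfy (D) for general $c\in k$. So all quadratic parts are
multiples of $x^2$. Applying (D) to general elements of $I$, we see that the
forms $h_3(0,y,z)$ with $h\in I$ make up a vector space of cubes. If it has
dimension $\leq1$, we are done. Otherwise we can choose $f,h\in I$ and the
coordinates so that $f_2=x^2$, $f_3(0,y,z)=y^3$ and $h_3(0,y,z)=z^3$. Then
$f+czh$ satisfies (E) for general $c$, a contradiction.
\end{proof}

The ideals $\m^3$ and $P$ have colengths 10 and 12. We will prove Theorem
\ref{quot} by induction on $m$, and the rest of this section is needed only for
$m\geq10$. {\it We therefore assume here that Theorem \ref{quot}(a) holds in
lengths at most five.} Let $H\subset Q_n(G)$, with $1\leq n\leq5$, be a family
of quotients $V$ of an $S$-module $G$, each generated by two elements. Counting
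pairs of surjections $G\to V\leftarrow S^2$ in two ways gives
\begin{equation}\label{small}
\dim H\leq n-2+\max_{V\in H}\hom(G,V).
\end{equation}

For an $S$-module $V$ of finite length and a linear form $z\neq0$ we also have
\begin{equation}\label{jordan}
\hom(\m^3,V)\leq|V|+9\,|V/zV| .
\end{equation}
Indeed, rescaling the action of $x$ and $y$ by a nonzero constant does not
change the left side, so by semicontinuity we may assume that $x$ and $y$ act
as zero. Then use $\m^3/(x,y)\m^3\cong k[[z]]\oplus k^9$.

Let $D=k[x^{-1},y^{-1},z^{-1}]=\bigoplus D_i$ be the module of inverse
polynomials, with $D_i$ dual to the forms of degree $i$. The {\it derivatives}
of $F\in D_i$ are its products with linear forms. Call $F$ a {\it pure power}
if $F=z^{-i}$ in suitable linear coordinates. The pure powers form a Veronese
surface, which contains no lines for $i\geq2$. An ideal $I\subset\m^3$ of
finite colength corresponds to its inverse system $W\subset D$, a submodule
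containing $D_{\leq2}$. We write $W_i\subset D_i$ for the space of leading
forms of degree $i$, so that $S/I$ has type $(1,3,6,h_3,h_4,\dots)$ with
$h_i=|W_i|$. We let $W_3^+$ be the space of quartics whose derivatives lie in
$W_3$. For the theorems of Macaulay and Gotzmann see \cite[\S\S4.2, 4.3]{BH}.

\begin{prop}\label{strata}
Let $n\leq5$, and let $H\subset Q_n(\m^3)$ be the set of ideals $I$ for which
$S/I$ has type $(1,3,6,h_3,h_4,\dots)$. If $h_3\leq2$, then $\dim H\leq2n+16$.
In the other cases we have
\[
\begin{array}{c|ccccccc}
(h_3,h_4,\dots)&(3)&(4)&(3,1)&(5)&(4,1)&(3,2)&(3,1,1)\\ \hline
\dim H\leq&21&24&23&25&26&27&27
\end{array}
\]
\end{prop}

\begin{proof}
Put $V=\m^3/I$, and suppose that $h_3\leq2$. A cubic killed by two independent
linear forms is a pure power, and $\PP W_3$ contains finitely many of these. So
a general linear form $z$ is injective on $W_3$. This means that
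$\m^3=z\m^2+I$. Hence $zV=\m V$ and $|V/zV|\leq2$, and the bound follows from
(\ref{small}) and (\ref{jordan}).

In the cases $(3)$, $(4)$ and $(5)$, the set $H$ is a Grassmannian.

In the case $(h,1)$, the module $W$ is given by a quartic $F$ up to scalar, a
space $W_3$ containing its derivatives, and a cubic term in $D_3/W_3$. The
quartics with $\rho=1,2,3$ independent derivatives vary in dimensions $2,6,14$
up to scalar, and $W_3$ then varies in dimension $(h-\rho)(10-h)$. So the pairs
$([F],W_3)$ vary in dimensions $16,13,14$ if $h=3$, and $20,18,20$ if $h=4$.
The cubic term adds $10-h$.

In the case $(3,2)$ we have $2\leq|W_3^+|\leq3$ by Macaulay's bound. If
$|W_3^+|=2$, then $W_4=W_3^+$, and the general member $F$ of this pencil has
$\rho\geq2$. By the previous paragraph $W_3$ varies in dimension $\leq14-1$. If
$|W_3^+|=3$, then by Gotzmann persistence $W_3^\perp$ is the space of cubics
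through a length three subscheme of $\PP^2$, so $(W_3,W_4)$ varies in dimension
$\leq6+2$. The cubic terms, in $\Hom_k(W_4,D_3/W_3)$, add 14.

In the case $(3,1,1)$, the module $W$ is generated by $D_{\leq2}$, a space
$W_3$ containing $z^{-3}$, and an element $z^{-5}+F+F'$. Here $F$ is a quartic
taken modulo $z^{-4}$, and $F'\in D_3/W_3$. The pure power, $W_3$ and $F'$
account for $2+14+7=23$ parameters. The quartic $F$ is determined by $(xF,yF)$,
which lies in the kernel of $(y,-x):W_3\oplus W_3\to D_2$. This kernel has
dimension $\leq5$ for every $W_3$, and $\leq4$ for general $W_3$. Hence
$\dim H\leq27$.
\end{proof}

\begin{prop}\label{offsurface}
Let $\F$ be a family of pairs in $S$ with $a+b\leq15$, such that each $I$ lies
in $\m^2$ and contains no Du Val equation. Then
\begin{equation}\label{star}
\dim\F+\hom(I,B)\leq2a+4b-2 .
\end{equation}
\end{prop}

\begin{proof}
We follow the alternatives of Proposition \ref{classify} and Remark
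\ref{trick}. When $b=0$ there is a surjection $I\to B$, with $g=0$.

{\it Case 1: $I\subset\m^3$, and there is a surjection.} Here $g$ lies in
$V=\m_{A'}^3$, which has length $n=a+b-10\leq5$. We must show that $(A',g)$
varies in dimension $\leq2n+18+2b$. This is immediate from Proposition
\ref{strata} unless $n=5$ and $b=1$. In that case $g\in\soc V$ and the required
bound is 30. If $|\soc V|\leq3$ we get $27+3$, and if $|\soc V|=5$ we get
$25+5$. If $|\soc V|=4$, then $|\m V^\vee|=1$. So $W_5=0$ and the derivatives
of $W_4$ span a line. This is the case $(4,1)$, and we get $26+4$.

{\it Case 2: $I\subset\m^3$, and there is no surjection.} Now $B$ is not
curvilinear, so $b\geq3$ and $10\leq a\leq12$.

Let $a=10$, so that $I=\m^3$ and $b\leq5$. Apply (\ref{jordan}) with $z$
general. If $B$ has embedding dimension two, then $|B/zB|=2$, and
$\dim\F\leq2b-2$ by (\ref{small}). The left side of (\ref{star}) is then at
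most $3b+16$. Otherwise $B$ has type $(1,3)$ or $(1,3,1)$, with $|B/zB|=3$, and
we get $0+31\leq34$ or $5+32\leq38$.

Let $a=11$ or $12$. If $h_4=0$, then $\mu(I)=10-h_3+|W_3^+|\leq10$. The locus
where $W_3^+\neq0$ has dimension $2$ for $h_3=1$, and at most $\max(2+8,6)$ for
$h_3=2$. The ideals with $(h_3,h_4)=(1,1)$ vary in dimension $2+9$, and their
initial ideals have 10 generators. So if $I$ varies in dimension $e$ and
$\mu$ is the general value of $\mu(I)$, then
\[
(e,\mu)\leq(9,9)\text{ or }(2,10)\ \text{ if }a=11,\qquad
(e,\mu)\leq(16,8)\text{ or }(11,10)\ \text{ if }a=12 .
\]
If $B$ has type $(1,2)$, the left side of (\ref{star}) is at most $e+2+2\mu$.
This is at most $29$ for $a=11$ and at most $34$ for $a=12$, as required.
Otherwise $a=11$, $b=4$, and the required bound is 36. For type $(1,3)$ we get
$e+3\mu\leq36$. The algebras $B$ of type $(1,2,1)$ vary in dimension 5, and
$\m_B$ contains a cyclic submodule $B'$ of length two. The sequence
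$0\to I\to\m^3\to k\to0$ gives
\[
\hom(I,B')\leq\hom(\m^3,B')-\hom(k,B')+|\Ext^1(k,B')|=11-1+3 .
\]
Thus $\hom(I,\m_B)\leq\mu+13$, and we get $e+5+\mu+13\leq36$.

{\it Case 3: $I\subset P$.} The ideal $P$ depends on a flag of linear forms, so
on three parameters. It has the eight generators
$x^2,xy^2,xyz,xz^2,y^3,y^2z^2,yz^3,z^4$. If there is no surjection, then $I=P$
and $B$ has type $(1,2)$, and we get $3+2+16\leq34$.

If there is a surjection, then $g$ lies in $V=PA'$, which has length
$n=a+b-12\leq3$, and the required bound is $2n+22+2b$. This is clear for $n=0$.
If $V\cong k^3$, we get at most $3+15+3$. Otherwise $V$ is generated by two
elements, so by (\ref{small}) the algebra $A'$ varies in dimension at most
$3+(n-2)+8n\leq2n+22$. The element $g$ varies in dimension at most $2b$,
because $|\soc V|\leq2$ and $|V|\leq3$.
\end{proof}

\section{Detaching points of multiplicity at most fifteen}

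We prove the two parts of Theorem \ref{quot} together by induction on $m$, and
then deduce Theorem \ref{main}. The section ends with the examples showing that
our bounds are sharp. The case $m=1$ is clear, so let $2\leq m\leq15$ and
assume both parts in all smaller lengths.

\begin{proof}[Proof of Theorem \ref{quot}(a)]
The curvilinear quotients of $S^2$ vary in dimension $2(m-1)+m=3m-2$. Suppose
that $Q_m(S^2)$ has an irreducible component $\Z$ with
\begin{equation}\label{big}
\dim\Z\geq3m-1 .
\end{equation}

{\it Step 1: the annihilator.} For $M\in\Z$ put $R=S/\Ann M$. Choose
$0\neq w\in\soc M$. By induction $M/kw$ is a limit of modules supported at
$m-1$ distinct points, so $|S/\Ann(M/kw)|\leq m-1$ by semicontinuity. The
kernel of $R\to S/\Ann(M/kw)$ embeds in $\Hom(M,kw)$, so $|R|\leq m+1$. If $R$
has embedding dimension at least two, then $|\m_R^2|\leq m-2$. The same holds
if $R$ is curvilinear, for then $|R|\leq m$.

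On a dense open set $\Z^\circ\subset\Z$, the spaces $\m_R^2\subset\End_k(M)$
form a vector bundle, and each $f\in\m^2$ gives a section of it. If a Du Val
equation $f$ killed a member of $\Z^\circ$, then its zero locus would have
dimension at least $\dim\Z-(m-2)>2m$, contrary to (\ref{surfdim}). By (A) we
conclude:
\begin{equation}\label{squares}
\text{if $M\in\Z^\circ$ and $h\in\Ann M$, then $h\in\m^2$ and $h_2$ is a
square.}
\end{equation}

{\it Step 2: passing to pairs of ideals.} Let $e_1,e_2$ be the given generators
of $M$. Write $Se_1=S/I=A$ and $M/Se_1=S/J=B$, and define $\psi:J\to A$ by
$he_2=\psi(h)e_1$. The points of $Q_m(S^2)$ correspond bijectively to the
triples $(I,J,\psi)$ with $|A|+|B|=m$. The annihilator of $M$ contains $IJ$,
and it contains the minors
\begin{equation}\label{minors}
h\psi(h')-h'\psi(h),\qquad h,h'\in J,
\end{equation}
for any lifts of $\psi(h)$ and $\psi(h')$ to $S$.

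Let $a$ be the maximum of $|A|$ on $\Z$, put $b=m-a$, and consider a point of
$\Z$ with $|A|=a$. Since $\Z$ is stable under $\mathrm{GL}_2(k)$, the rank of
$h\mapsto h(e_1+\tau e_2)$ is maximal at $\tau=0$. So each $h\in I$ extends to
a power series $h+\tau h'+\tau^2h''+\cdots$ in the kernel. The equations
$he_2+h'e_1=0$ and $h'e_2+h''e_1=0$ show that
\begin{equation}\label{generic}
I\subset J\qquad\text{and}\qquad\psi(I)\subset J/I .
\end{equation}
If $b>0$, then also $\psi(J)\subset\m_A$, since otherwise $e_2$ would generate
$M$.

The pairs $(I,J)$ of the points in a suitable dense open subset of $\Z^\circ$
form a family of pairs $\F$. The vector bundle over $\F$ with fibres
$\Hom(J,A)$ is irreducible and injects into $Q_m(S^2)$. Its image contains an
open subset of the component $\Z$, so it lies in $\Z$. Hence the previous
paragraph applies to {\it every} $\psi\in\Hom(J,A)$, while (\ref{squares})
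applies to general $\psi$. We will shrink $\F$ freely.

By local duality $\Ext^i(B,A)$ is dual to $\Ext^{3-i}(A,B)$, and the
alternating sum of the dimensions is zero. So $|\Ext^1(B,A)|-\hom(B,A)$ is
symmetric in $A$ and $B$, which says that $\hom(J,A)-a=\hom(I,B)-b$. Thus
\[
\dim\Z=\dim\F+\hom(J,A)=\dim\F+\hom(I,B)+a-b ,
\]
and (\ref{big}) means precisely that $\F$ violates (\ref{star}). By Proposition
\ref{offsurface}, either $I$ contains an element of order one, or
$I\subset\m^2$ and some $I$ in the family contains a Du Val equation. Put $o=1$
in the first case and $o=2$ in the second.

{\it Step 3: cutting down to a surface.} Let $\mathcal P$ be the space of
polynomials in $\m^o$ of degree below a large fixed bound. The triples
$(I,J,f)\in\F\times\mathcal P$ with $f\in I$ form a subbundle of corank
$|\m_A^o|$. For such a triple put
\[
T=\{\psi(f):\psi\in\Hom(J,A)\},\qquad t=|T| .
\]
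This is an ideal of $A$. By (\ref{generic}) and the identity
$h\psi(f)=f\psi(h)=0$ for $h\in J$, we have
\begin{equation}\label{T}
T\subset J/I,\qquad JT=0,\qquad t\leq a-b\leq15-2b .
\end{equation}

Restrict to a dense open set of triples on which $t$ and $\hom(I/(f),B)$ are
constant, and on which $f$ has order one if $o=1$ and is Du Val if $o=2$. For
$o=2$ we may assume that the number $\eps$ of Section 2 is constant, and for
$o=1$ we put $\eps=0$. Let $\F_f$ be an irreducible component of a nonempty
fibre of this open set over $f\in\mathcal P$. When $\eps=1$ the image in
$\mathcal P$ is not dense, so in all cases
\begin{equation}\label{slice}
\dim\F\leq\dim\F_f+|\m_A^o|-\eps .
\end{equation}
The triples $(I,J,\psi)$ with $(I,J)\in\F_f$ and $\psi(f)=0$ give a set $\Z_f$
of quotients of $(S/f)^2$, and
\begin{equation}\label{slice2}
\dim\Z\leq\dim\Z_f+t+|\m_A^o|-\eps .
\end{equation}

{\it Step 4: the case $o=1$.} Since $fJ$ kills $M$, (\ref{squares}) shows that
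$J\subset(f)+\m^2$. So $A$ and $B$ have embedding dimension two, and $b\geq3$.
For $h\in J\cap\m^2$, the minor $f\psi(h)-h\psi(f)$ has quadratic part
$f_1\psi(h)_1$. By (\ref{squares}) we get $\psi(h)\in\m_A^2$ for general
$\psi$, hence for all $\psi$. Thus Proposition \ref{plane} applies to $\Z_f$.
Now (\ref{big}) and (\ref{slice2}) give $3m-1\leq(2m-6)+t+(a-1)$, that is,
$t\geq b+6$. By (\ref{T}) this forces $b=3$, $a=12$ and $T=J/I=\m_A^2$. But
then $\m_A^4=JT=0$, so $a\leq1+2+3+4$, a contradiction.

{\it Step 5: the case $o=2$.} Here $|\m_A^2|=a-4$, so (\ref{surfdim}),
(\ref{big}) and (\ref{slice2}) give
\begin{equation}\label{tbig}
t\geq b+3+\eps .
\end{equation}
By (\ref{T}) we have $1\leq b\leq4$. Moreover, if $b=4$, then $a=11$, $\eps=0$
and $T=J/I$, so that $J^2\subset I$.

Suppose that $\m_B^2=0$ or that $B$ has type $(1,2,1)$. Then $\F_f$, viewed as
a family of pairs in $O=S/(f)$, satisfies the hypotheses of Proposition
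\ref{onsurface}. Indeed, in the second case $I\supset J^2$ contains the square
of an element of order one, and this square is not in $\m_O^3$. Since
$\hom_S(I,B)\leq\hom_O(I/(f),B)+b$, inequality (\ref{slice}) gives
\[
\dim\F+\hom_S(I,B)\leq(a+3b+2+\eps)+(a-4-\eps)+b=2a+4b-2 .
\]
This is (\ref{star}), a contradiction.

{\it Step 6: $B$ is curvilinear of length three or four.} This is the only case
left. Choose coordinates with $J=(x,y,z^b)$, and put
\[
I^\circ=J\cap\m^2=(x,y)\m+(z^b).
\]
A map $\psi$ is a triple $(\alpha,\beta,\gamma)=(\psi(x),\psi(y),\psi(z^b))$
satisfying the Koszul relations, and its entries lie in $\m_A$. By
(\ref{squares}) and (\ref{minors}), the quadrics $x\gamma_1$, $y\gamma_1$ and
$x\beta_1-y\alpha_1$ are squares for general $\psi$, hence for all $\psi$. So
$\gamma_1=0$, and the pairs $(\alpha_1,\beta_1)$ form a vector space of
dimension at most three. In particular $\psi(I^\circ)\subset\m_A^2$. Thus
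$T\subset I^\circ/I$ and $t\leq a-b-2$. With (\ref{tbig}) this gives $b=3$ and
$6\leq t\leq|I^\circ/I|\leq7$.

We also get $\hom(J,A)\leq3+3(a-4)=3a-9$. If $J\m_A^2\neq0$, then one of
$x,y,z^3$ acts nontrivially on $\m_A^2$, and the two Koszul relations involving
it impose at least two conditions on triples of elements of $\m_A^2$. In that
case $\hom(J,A)\leq3a-11$. The ideal $J$ varies in dimension 4, and
$3m-2=3a+7$. To contradict (\ref{big}), it therefore suffices to show that for
fixed $J$:
\begin{enumerate}
\item[(i)] the ideals $I$ in our family with $JI^\circ\subset I$ vary in
dimension $\leq12$;
\item[(ii)] those with $JI^\circ\not\subset I$ vary in dimension $\leq14$.
\end{enumerate}

For a module $V$ over $B=k[z]/(z^3)$ put $\sigma_i=|z^{i-1}V/z^iV|$, so that
$\sigma_1\geq\sigma_2\geq\sigma_3$. The submodules $V'$ with given invariants
$\sigma_i'$ vary in dimension
\[
\hom(V',V)-\hom(V',V')=\sum_i\sigma_i'(\sigma_i-\sigma_i')\leq
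\theta(V):=\sum_i\lfloor\sigma_i^2/4\rfloor .
\]
The module $I^\circ/JI^\circ$ has basis
$x^2,xy,y^2,xz,xz^2,yz,yz^2,z^3,z^4,z^5$. So it has $\sigma=(6,3,1)$ and
$\theta=11$, which proves (i).

In case (ii) we have $T\neq I^\circ/I$, because $JT=0$. Hence $T=\bar I/I$,
where $\bar I$ is the kernel of a nonzero map $\xi:I^\circ\to k$. The ideal $I$
is determined by $[\xi]\in\PP^5$ and a submodule of $V=\bar I/J\bar I$. We have
$\sigma_3\geq1$ by Remark \ref{trick}(b). The algebra $S/\bar I$ has type
$(1,3,2)$ or $(1,3,1,1)$, so $\sigma_1=\mu(\bar I)\leq6$ by Macaulay's bound.
The example $\bar I=(x^2,y^2,xz,yz,xy-z^3)$ shows that $\sigma_1\leq5$ for
general $\xi$.

Next, $|V|=9+|JI^\circ/J\bar I|$. The module $JI^\circ/J\bar I$ is killed by
$\m$ and spanned by $xw,yw,z^3w$, where $\xi(w)=1$. For each linear form $l$
these classes satisfy
\[
\xi(yl)\,xw=\xi(xl)\,yw,\qquad\xi(xl)\,z^3w=\xi(yl)\,z^3w=0 .
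\]
The first relation comes from $x\cdot yl=y\cdot xl$, and the others from
$(x,y)z^3\subset JI^\circ$. Let $\rho$ be the rank of
\[
\begin{pmatrix}\xi(x^2)&\xi(xy)&\xi(xz)\\ \xi(xy)&\xi(y^2)&\xi(yz)\end{pmatrix}.
\]
Then $|V|=9$ if $\rho=2$, and $|V|\leq10$ if $\rho=1$. If $\rho=0$, then
$\bar I=(x,y)\m+(z^4)$ and $\sigma=(6,3,3)$. We obtain the following bounds.
\[
\begin{array}{c|cccc}
&\rho=2,\ \sigma_1\leq5&\rho=2,\ \sigma_1=6&\rho=1&\rho=0\\ \hline
\dim\{[\xi]\}\leq&5&4&3&0\\
\theta(V)\leq&8&10&11&13
\end{array}
\]
Each column adds up to at most 14. This proves (ii), so $\Z$ does not exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}(b)]
The quotients supported at $m$ distinct points form an irreducible open set of
dimension $4m$, whose closure we call the principal component. Suppose there is
another component, and let $M=\OO^2/K$ be a general point of it. By induction
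$M$ is supported at a single point, which we take to be the origin. Part (a)
gives
\begin{equation}\label{upper}
\dim_M\Q_m\leq3m+1 .
\end{equation}
Write $\soc M=\bar K/K$, and put $s=|\soc M|$ and $r=m-s$. We first show that
$s\leq r$, by proving
\[
s+4\leq\mu(\bar K)\leq r+4 .
\]

For the upper bound, $\bar K$ is an extension of two ideals whose colengths add
up to $r$. So it suffices to show that $\mu(I)\leq|S/I|+2$ for an ideal $I$ of
finite colength and order $o\geq1$. For a general linear form $z$, the image of
$I$ in $S/(z)$ has order $o$, so it has at most $o+1$ generators by the
Hilbert--Burch theorem. The kernel of $I/zI\to S/(z)$ has length $|S/(I,z)|$.
This is at most $|S/I|-(o-1)$, because $z,\dots,z^{o-1}$ are independent modulo
$I$. The bound follows.

If the lower bound fails, then $K$ is generated modulo $\m\bar K$ by three
elements. They form a $2\times3$ matrix which drops rank at the origin, hence
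along a curve through the origin. We obtain points $p_\tau\neq0$ tending to the
origin and surjections $\xi_\tau:\OO^2\to k(p_\tau)$ killing the three
elements. Since $\PP(\bar K)$ is proper over $\mathbb A^3$, the restrictions to
$\bar K$ have a nonzero limit $\xi_0:\bar K\to k$, and it kills $K$. Choose
$w\in\bar K$ with $\xi_0(w)\neq0$ and put $K'=K+kw$. The kernels of
$\xi_\tau|_{K'}$ exhibit $M$ as a limit of the quotients
$\OO^2/K'\oplus k(p_\tau)$. These lie on the principal component by induction,
a contradiction. Thus $s\leq r$.

Now take any $0\neq w\in\soc M$, write $M'=M/kw=\OO^2/K'$, and put
$s'=|\soc M'|$. Let $\mathcal K$ be the universal kernel on
$\Q_{m-1}\times\mathbb A^3$. The scheme $\PP(\mathcal K)$ parametrizes nested
pairs of submodules of colengths $m-1$ and $m$. It maps to $\Q_m$, with fibre
$\PP^{s-1}$ over $M$. The minimal resolution of $K'$ at the origin has ranks
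$\beta_1,\beta_2,s'$, with $\beta_1-\beta_2+s'=2$. As $\mathcal K$ is flat over
$\Q_{m-1}$, it has a presentation near $(M',0)$ with $\beta_1$ generators and
$\beta_2$ relations. So $\PP(\mathcal K)$ is locally cut out by $\beta_2$
equations in a $\PP^{\beta_1-1}$-bundle. Its dimension at $(K'\supset K)$ is
therefore at least
\[
4(m-1)+3+(\beta_1-1)-\beta_2=4m-s' .
\]
By (\ref{upper}) this dimension is at most $3m+s$. Hence $s'\geq r$, and the
space
\[
V_w=\{v\in M:\m v\subset kw\}/\soc M
\]
has dimension $s'+1-s\geq r+1-s$.

As $w$ runs through a basis of $\soc M$, the subspaces $V_w$ of $M/\soc M$ are
independent. Since $1\leq s\leq r$, we have $s(r+1-s)\geq r$, so they span.
Then $\m$ kills $M/\soc M$, so $r\leq2$. Thus $M$ is spanned by its socle and
at most two elements, each killed by a two-dimensional space of linear forms.
It follows that a nonzero linear form kills $M$, so $M$ is given by two
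commuting matrices. The variety of commuting pairs is irreducible \cite{MT}.
Hence $M$ lies on the principal component, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Flat families of finite length quotients of $\I_C$ give flat families of
subschemes containing $C$, and quotients with disjoint supports can be deformed
independently. So we may assume that $\I_C/\I_Y$ has length $m\leq15$ and is
supported at one point $p$. On a neighborhood $U\subset\mathbb A^3$ of $p$
there is a Koszul resolution
\[
0\to\OO_U\to\OO_U^2\to\I_C|_U\to0 .
\]
Let $\Q$ be the Quot scheme of length $m$ quotients of $\I_C|_U$. A quotient of
$\OO_U^2$ lies in $\Q$ exactly when it kills the Koszul relation. Thus $\Q$ is
the zero scheme of a section of a rank $m$ vector bundle on an open subset of
$\Q_m$. By Theorem \ref{quot}(b), every component of $\Q$ has dimension at
least $3m$.

Now stratify $\Q$ by the multiplicities of the points of the support, and by
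which of these points lie on $C$. By Theorem \ref{quot}(a), a point of
multiplicity $n$ on $C$ contributes at most $1+(3n-2)<3n$ parameters. Since
$Q_n(S^2)$ contains a rank $n$ vector bundle over $Q_n(S)$, a point of
multiplicity $n$ off $C$ contributes at most $3+(2n-2)$ parameters. This is
less than $3n$ unless $n=1$. So the only stratum of dimension at least $3m$
consists of $m$ distinct points off $C$. It is therefore dense in $\Q$.
\end{proof}

In the examples we use that the unions of $X\subset\PP^N$ with $m$ isolated
reduced points form an irreducible family of dimension $Nm$. Their limits with
an embedded point therefore vary in dimension less than $Nm$.

\begin{ex}\label{sixteen}
Let $C\subset\PP^3$ be a local complete intersection curve with
$\I_C\subset\m_p^4$. One can take the ideal $(x^4,y^4)$ or, for an integral
example, two general quintics of multiplicity four at $p$. Every quotient of
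$S^2$ killed by $\m^4$ kills the Koszul relation, so it defines an embedded
point on $C$.

Let $U$ be a general two-dimensional subspace of the 20-dimensional space
$D_3^{\oplus2}$. Its derivatives span a six-dimensional subspace $U'$ of the
12-dimensional space $D_2^{\oplus2}$, as one sees from
$U=\langle((xyz)^{-1},0),(0,(xyz)^{-1})\rangle$. For each linear map
$\lambda:U\to D_2^{\oplus2}/U'$, the space
\[
W=D_{\leq1}^{\oplus2}+U'+\{F+\lambda(F):F\in U\}
\]
is a submodule of $D^{\oplus2}$. Its dual is a quotient of $S^2$ with Hilbert
function $(2,6,6,2)$, so it has length 16 and is killed by $\m^4$. Distinct
pairs $(U,\lambda)$ give distinct quotients. We obtain a family of embedded
points of dimension $36+12=3\cdot16$, whose general member cannot be detached.
\end{ex}

\begin{ex}\label{four}
Let $N\geq4$, and let $X\subset\PP^N$ have ideal $(x_1^2,x_2^2)$. Let
$x_1,\dots,x_4$ act on $M=k^2\oplus k^2$ as the four matrix units from the
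first summand to the second, and let the other affine coordinates act as zero.
Then $M$ has two generators and is killed by all quadrics, so $M=\I_X/\I_Y$ for
some $Y$. Chen and Nollet used this module, with a dimension count that needs
$N\geq6$. For all $N\geq4$ one can use the classical obstruction for commuting
matrices \cite{Gu} instead. If $Y$ were a limit of $X$ union isolated points,
then $M$ would be a limit of modules supported at four distinct points. The
coordinates would then generate a subalgebra of $\End_k(M)$ of dimension at
most four. But this subalgebra has dimension five.
\end{ex}

\begin{ex}\label{two}
Let $3\leq c<N$, and let $X\subset\PP^N$ have ideal $(x_1^2,\dots,x_c^2)$. We
repeat the count made in \cite{CN} for $(N,c)=(4,3)$. Every length two scheme
$Z$ supported at a point of $X$ lies in $X$, so
$\I_X\otimes\OO_Z\cong\OO_Z^c$. The kernels of the surjections $\I_X\to\OO_Z$
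therefore vary in dimension
\[
(N-c)+(N-1)+2(c-1)=2N+c-3\geq2N .
\]
The general such embedded double point cannot be detached.
\end{ex}

\begin{proof}[Proof of Theorem \ref{table}]
The lower bounds are Theorem \ref{main} and the two theorems of \cite{CN}
recalled in the introduction. The upper bounds are Examples \ref{sixteen},
\ref{four} and \ref{two}.
\end{proof}

\section{Applications to Hilbert schemes}

Removing the embedded and isolated points from a one-dimensional scheme
$Y\subset\PP^3$ leaves a locally Cohen-Macaulay curve $C$, and $\I_C/\I_Y$ has
length $p_a(C)-p_a(Y)$. Theorem \ref{main} applies whenever $C$ is a local
complete intersection and this difference is at most 15. The following result
contains Corollary \ref{introcor}.

\begin{thm}\label{irred}
Let $d\geq3$ and $g=\binom{d-1}{2}-e$ with $e\geq0$. The Hilbert scheme
$\Hilb^{dz+1-g}(\PP^3)$ is irreducible if $e\leq\min(15,d-3)$, and reducible if
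$e\geq d-2$. In particular, for $3\leq d\leq18$ it is irreducible if and only
if $g>\binom{d-2}{2}$.
\end{thm}

\begin{proof}
A non-planar locally Cohen-Macaulay curve of degree $d\geq3$ has genus at most
$\binom{d-2}{2}=\binom{d-1}{2}-(d-2)$ \cite{H}. So if $e\leq d-3$, every member
of the Hilbert scheme is a plane curve with added points of total multiplicity
$e$. If also $e\leq15$, then by Theorem \ref{main} the irreducible family of
smooth plane curves with $e$ isolated reduced points is dense.

This family is open for every $e$, and each member of its closure contains a
plane curve of degree $d$. Suppose that $e\geq d-2$. Take a smooth plane curve
of degree $d-1$, attach a line not in the plane at one of its points, and add
$e-d+2$ isolated points. The result has genus $g$ and lies outside that
closure.
\end{proof}

\begin{ex}
Every locally Cohen-Macaulay curve of degree one is a line. Hence
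$\Hilb^{z+1-g}(\PP^3)$ is irreducible of dimension $4-3g$ for $-15\leq g\leq0$.
\end{ex}

\begin{ex}
The locally Cohen-Macaulay curves of degree two are the conics, the pairs of
skew lines and the double lines. All are local complete intersections, and
those of genus $g'$ form a nonempty irreducible family for each $g'\leq0$
\cite[\S1]{No}. For $g\leq g'$, adding $g'-g$ isolated reduced points gives an
irreducible open subset of $\Hilb^{2z+1-g}(\PP^3)$. These open sets are
disjoint, and by Theorem \ref{main} their union is dense if $g\geq-15$. So for
$-15\leq g\leq0$ this Hilbert scheme has exactly $1-g$ irreducible components.
Chen and Nollet obtained this for $g\geq-3$ and left the case $g=-4$ open.
\end{ex}

\end{document}
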